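\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thr}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{de}{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{\bf\large THE SHARP INEQUALITY BETWEEN\\ THE CATLIN AND D'ANGELO $q$-TYPES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\parbox[c]{11.5cm}{\small ABSTRACT: Let $I$ be an ideal of holomorphic germs in $n$ variables, let $2\le q\le n$, and put $k=n-q+1$. We prove that if the D'Angelo $q$-type of $I$ is $d\ge2$, then its Catlin $q$-type is at most $d^k-d^{k-1}-\cdots-d$. The bound is attained for all $n$, $q$ and all integers $d\ge3$. We also obtain the corresponding sharp bound for smooth pseudoconvex real hypersurfaces. The proof compares the multiplicity of a system of parameters on a surface with a family of mixed multiplicities.}}

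{\renewcommand{\thefootnote}{}\footnotetext{{\it Mathematics Subject Classification} (2020): Primary 32T25. Secondary 13H15, 32F18, 32S05.

{\it Key words and phrases}: Finite type, order of contact, \L ojasiewicz exponent, mixed multiplicity.}}

\section{Introduction}

Let $(\OO_n,\m)$ be the local ring of holomorphic germs at $0\in\C^n$. An {\it arc} is a non-constant holomorphic germ $\gamma:(\C,0)\to(\C^n,0)$. Denote by $\nu(\gamma)$ its order of vanishing, and by $\ord_\gamma g$ that of $g\circ\gamma$. Let $I\subseteq\m$ be an ideal, and let $M$ be a $C^\infty$ real hypersurface through $0$ with defining function $r$. For a complex analytic germ $X$ of positive dimension at $0$, put
$$T(I,X)=\sup_{\gamma\subset X}\frac{\ord_\gamma I}{\nu(\gamma)},\qquad T(M,X)=\sup_{\gamma\subset X}\frac{\ord_\gamma r}{\nu(\gamma)},$$
where $\ord_\gamma I=\min_{g\in I}\ord_\gamma g$.

D'Angelo in 1982 \cite{DA1} used these numbers to measure the contact of $M$ with complex varieties of dimension $q$. Catlin in 1987 \cite{Ca} introduced another measurement, and used it to characterize the points of a pseudoconvex boundary at which the $\bar\partial$-Neumann problem is subelliptic on $(0,q)$-forms.

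\begin{de}[\cite{DA1,Ca}]
Let $L$ range over the linear subspaces of $\C^n$ of dimension $n-q+1$. The {\it D'Angelo $q$-type} of $M$ at $0$ is $\Delta_q(M)=\inf_LT(M,L)$. For a germ $V$ of pure dimension $q$, the number $T(M,V\cap L)$ is constant for $L$ in a dense open set. The {\it Catlin $q$-type} $D_q(M)$ is the supremum of this generic value over all $V$. The types $\Delta_q(I)$ and $D_q(I)$ are defined in the same way.
\end{de}

The two types agree when $q=1$. Fassina \cite{Fa} showed that for $q\ge2$ they can differ by an arbitrarily large amount. Brinzanescu and Nicoara \cite{BN1,BN2} identified $D_q$ with the generic value of the function of $L$ whose infimum is $\Delta_q$. They proved
$$\Delta_q(I)\le D_q(I)\le\Delta_q(I)^{n-q+1},$$
together with an upper bound of order $\Delta_q(M)^{n-q}$ for $D_q(M)$. These upper bounds rest on D'Angelo's comparison of type with multiplicity, which for pseudoconvex $M$ gives at best $2(\Delta_q(M)/2)^{n-q}$.

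This leaves the problem of finding the optimal inequality: how large can $D_q$ be when $\Delta_q$ is given? A single section suffices to bound $\Delta_q$, while it is $D_q$ that enters Catlin's estimates. As far as we know, the optimal bound has not been determined, even for ideals in three variables. We determine it in all dimensions. For $k\ge1$ and $d\ge2$ put
$$\Phi_k(d)=d^k-\sum_{i=1}^{k-1}d^i=\frac{(d-2)d^k+d}{d-1}.$$

\begin{thr}[see Theorem \ref{main}]
Let $q\ge2$.
\begin{enumerate}[\rm(i)]
\item If $q\le n$ and $2\le\Delta_q(I)<\infty$, then $D_q(I)\le\Phi_{n-q+1}(\Delta_q(I))$.
\item If $q\le n-1$, $M$ is pseudoconvex near $0$ and $6\le\Delta_q(M)<\infty$, then $D_q(M)\le2\Phi_{n-q}(\Delta_q(M)/2)$.
\item For all such $n,q$ and every integer $d\ge3$, equality occurs in {\rm(i)} with $\Delta_q(I)=d$, and in {\rm(ii)} with $\Delta_q(M)=2d$.
\end{enumerate}
\end{thr}

For example, if $\Delta_q(M)=6$, the largest possible Catlin type is $3^{n-q}+3$. Smaller types and the limits of the statement are discussed in Remark \ref{small}.

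The proof starts from the principle of Teissier \cite{Te} and Rees \cite{Re} that mixed multiplicities are multiplicities of suitable systems of parameters. We apply it on a surface to the ideals $(f)+\m^s$, for two values of $s$ at once (Lemma \ref{surface}). To pass from ideals to hypersurfaces, we show that the jets of arcs having a given contact with a pseudoconvex hypersurface form a {\it complex} algebraic set (Lemma \ref{contact}).

There are three sections. Section 2 contains these two tools. In Section 3 we bound the type of a general section by that of a special one, and deduce the main theorem.

\section{Mixed Multiplicities and Contact Loci}

We write $e(I;X)$ for the Hilbert--Samuel multiplicity of $I\OO_X$, and $\mult X=e(\m;X)$. Both are extended additively to cycles. We shall use the following standard facts.

\begin{enumerate}[(F1)]
\item Let $X$ be reduced of pure dimension $k$, and let $I\OO_X$ have an isolated zero. Then $T(I,X)$ is the maximum of $\ord_EI/\ord_E\m$ over the exceptional components $E$ of the normalized blow-up of $I\OO_X$. It is also the least $d$ such that generators $g_i$ of $I$ satisfy $\sum|g_i(z)|\ge c|z|^d$ on $X$ near $0$ for some $c>0$. It depends only on the integral closure of $I\OO_X$, and if it equals $\alpha/\beta$ then $\m^\alpha\OO_X$ is integral over $I^\beta\OO_X$ \cite{LT}.
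\item Consequently, if $T(I,X)\le d$, there are $f_1,\ldots,f_k\in I$ with
$$T((f_1,\ldots,f_k),X)\le d\quad\text{and}\quad e(f_1,\ldots,f_k;X)\le d^k\mult X.$$
Indeed, one takes generators of a minimal reduction of $I\OO_X$ \cite{NR}.
\item Let two effective cycles of complementary dimensions in a smooth germ meet only at $0$. Their intersection number is at least the product of their multiplicities, with equality if their tangent cones meet only at $0$ (see \cite[\S12]{Ch} or \cite[Corollary 12.4]{Fu}).
\end{enumerate}

\begin{definition}\label{weights}
Let $S=\sum w_iS_i$ be an effective $2$-dimensional cycle germ at $0$, and let $f\in\m$ vanish identically on no $S_i$. Let $\widetilde S$ be the disjoint union of resolutions of the $S_i$ on which $\m$ defines a divisor $Z=\sum b_EE$. Intersection numbers on the part of $\widetilde S$ over $S_i$ are always multiplied by $w_i$. For an exceptional curve $E$ and a number $D$, put
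$$\phi_E=\frac{\ord_Ef}{b_E},\qquad\mu_E=-b_E(Z\cdot E),\qquad\mu(S,f,D)=\sum_{\phi_E\ge D}\mu_E.$$
\end{definition}

The number $\mu_E$ is a non-negative integer. It is positive exactly when $E$ appears on the normalized blow-up of $\m$. Thus $\mu(S,f,D)$ does not depend on the resolution.

\begin{lemma}\label{surface}
Let $f\in\m$ and $u\in\m^a$, $a\ge1$, have no common zero on $S$ other than $0$.
\begin{enumerate}[\rm(i)]
\item If $\mu_E>0$, then $e(f,u;S)\ge\phi_E\ord_Eu$.
\item Let $d\ge2$. Assume that every arc $\gamma$ in $S$ with $\ord_\gamma u>a(d-1)\nu(\gamma)$ satisfies $\ord_\gamma f\le d\,\nu(\gamma)$. Then for every rational $D>d$,
$$a\,\mu(S,f,D)\big((d-1)D-d\big)\le(d-2)\,e(f,u;S).$$
\end{enumerate}
\end{lemma}

\begin{proof}
For a rational number $s=\alpha/\beta>0$, put
$$A_s=\sum_E\min(\phi_E,s)\,b_EE,\qquad\kappa_E(s)=-b_E(A_s\cdot E).$$
We use at most two values of $s$ at a time. We choose $\widetilde S$ so that the corresponding ideals $(f^\beta)+\m^\alpha$ are locally principal on it. Their divisors are then $\beta A_s$. We claim that
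\begin{equation}\label{e1}
\kappa_E(s)=0\ \text{ if }\phi_E<s,\qquad\kappa_E(s)\ge s\mu_E\ \text{ if }\phi_E\ge s.
\end{equation}
In the first case $f^\beta$ generates $(f^\beta)+\m^\alpha$ at every point of $E$. So $A_s=\mathrm{div}(f)$ near $E$, and $A_s\cdot E=0$. In the second case $sZ-A_s$ is effective and does not contain $E$, so $(sZ-A_s)\cdot E\ge0$. This proves (\ref{e1}).

The number $G(s)=-A_s\cdot Z$ is $1/\beta$ times the mixed multiplicity of $(f^\beta)+\m^\alpha$ and $\m$. Expanding either factor gives
\begin{equation}\label{e2}
G(s)=\sum_E\kappa_E(s)=\sum_E\mu_E\min(\phi_E,s).
\end{equation}
Put $\psi_E=\ord_Eu/(ab_E)\ge1$ and $e=e(f,u;S)/a$. Write $\mathrm{div}(u)=U+\Gamma$, where $U$ is the exceptional part. Let $\gamma_j$ parametrize the branches of $\Gamma$, and let $c_j$ be their coefficients, multiplied by the relevant $w_i$. Then $e(f,u;S)=\sum c_j\ord_{\gamma_j}f$, while
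$$-A_s\cdot U=A_s\cdot\Gamma=\sum_jc_j\min\big(\ord_{\gamma_j}f,\ s\ord_{\gamma_j}\m\big).$$
Therefore
\begin{equation}\label{e3}
\sum_E\kappa_E(s)\psi_E\le e.
\end{equation}
Taking $s=\phi_E$ in (\ref{e1}) and (\ref{e3}) proves (i).

For (ii), fix a rational $s$ with $d<s<D$, and put
$$\mu=\mu(S,f,D),\qquad\eta=\sum_{\phi_E\ge D}\mu_E(\psi_E-1)\ge0.$$
By (\ref{e1}), (\ref{e2}) and (\ref{e3}) for the value $D$,
\begin{equation}\label{e4}
e\ge G(D)+D\eta\ge G(s)+(D-s)\mu+D\eta.
\end{equation}
The hypothesis applies to the $\gamma_j$, on which $u$ vanishes. So (\ref{e3}) is an equality for the value $s$. Applied to a general arc transversal to $E$, the hypothesis shows that $\psi_E\le d-1$ whenever $\phi_E>d$, and in particular whenever $\kappa_E(s)\ne0$. Hence
\begin{align*}
e&=(d-1)G(s)-\sum_E\kappa_E(s)(d-1-\psi_E)\\
&\le(d-1)G(s)-s(d-2)\mu+s\eta.
\end{align*}
Eliminating $G(s)$ by means of (\ref{e4}), we get
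$$(\mu+\eta)\big((d-1)D-s\big)\le(d-2)e.$$
Now drop $\eta$ and let $s$ tend to $d$.
\end{proof}

In the rest of this section $M$ is pseudoconvex near $0$. The sign of $r$ is chosen so that its Levi form is semipositive on the complex tangent spaces of $M$. We write $\sum c_{ab}(\gamma)t^a\bar t^{\,b}$ for the Taylor series of $r(\gamma(t))$. Fix an integer $N\ge1$, and let $\mathcal A_\nu$ be the vector space of polynomial maps $\sum_{\nu\le i\le N\nu}a_it^i$ with $a_i\in\C^n$.

Part (i) of the next lemma is D'Angelo's positivity property of pseudoconvex hypersurfaces \cite{DA1,DA2}. Part (ii) comes from applying it in families.

\begin{lemma}\label{contact}
\begin{enumerate}[\rm(i)]
\item If $\ord_\gamma r=m<\infty$ and $c_{m0}(\gamma)=0$, then $m=2j$ is even and $c_{jj}(\gamma)>0$.
\item For all $\nu,m\ge1$, the set $C_{\nu,m}=\{\gamma\in\mathcal A_\nu\mid\ord_\gamma r\ge m\}$ is complex algebraic.
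\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_s$ be polynomial maps of bounded degree with $\gamma_s(0)=0$, depending holomorphically on a point $s$ of a connected complex manifold. Assume that $\ord_{\gamma_s}r\ge m$ for all $s$, and put
$$\rho(s,t)=\sum_{a+b=m}c_{ab}(\gamma_s)t^a\bar t^{\,b}.$$
Choose a vector $v$ with $\partial r_0(v)=1$. As $\varepsilon\to0^+$, the functions
$$R_\varepsilon(s,t,\zeta)=\varepsilon^{-m}r\big(\gamma_s(\varepsilon t)+\varepsilon^m\zeta v\big)$$
converge locally in $C^2$ to $R_0=2\re\zeta+\rho(s,t)$. Each $R_\varepsilon$ is a positive multiple of a holomorphic pull-back of $r$. So at its zeros, its Levi form is semipositive on $\ker\partial R_\varepsilon$. Since $\partial R_0/\partial\zeta=1$, this property passes to $R_0$. Thus $\rho$ is plurisubharmonic.

Suppose that $m$ is odd, or that $m=2j$ and $c_{jj}(\gamma_s)=0$. Then the Laplacian of $\rho(s,\cdot)$ is non-negative and has mean zero on circles about $0$. So it vanishes, and
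\begin{equation}\label{e5}
\rho(s,t)=2\re\big(c_{m0}(\gamma_s)t^m\big).
\end{equation}

If $m=2j$, averaging over rotations of $t$ shows that $c_{jj}(\gamma_s)|t|^{2j}$ is plurisubharmonic. In particular $c_{jj}(\gamma_s)\ge0$. For the family consisting of the $m$-jet of one arc, this and (\ref{e5}) give (i).

Moreover, $c_{jj}(\gamma_s)|e^{g(s)}|$ is plurisubharmonic for every local holomorphic function $g$. Hence $\log c_{jj}(\gamma_s)$ is plurisubharmonic or identically $-\infty$. Since $c_{jj}$ is smooth and non-negative, the Lelong number of its logarithm is at least $2$ at its zeros, and it is $0$ elsewhere. By Siu's theorem \cite{Si}, upper level sets of Lelong numbers are complex analytic. So $\{s\mid c_{jj}(\gamma_s)=0\}$ is complex analytic.

We prove (ii) by induction on $m$, starting from $C_{\nu,1}=\mathcal A_\nu$. Apply the preceding discussion to a resolution of each irreducible component of $C_{\nu,m}$. By (\ref{e5}), the inverse image of $C_{\nu,m+1}$ is defined by $c_{m0}=0$ if $m$ is odd, and by $c_{m0}=c_{jj}=0$ if $m=2j$. As $c_{m0}$ is holomorphic, this inverse image is complex analytic. By the proper mapping theorem, so is $C_{\nu,m+1}$. Finally, $C_{\nu,m+1}$ is invariant under the substitutions $t\mapsto\lambda t$, which act on $\mathcal A_\nu$ with positive weights. Hence it is algebraic.
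\end{proof}

D'Angelo \cite{DA1} describes the contact of arcs with $M$ by a family of ideals indexed by a unitary group. Lemma \ref{contact} allows us to replace that family by a countable one.

\begin{proposition}\label{ideals}
There are $h\in\m\setminus\m^2$ and a countable family $\mathcal I$ of proper ideals of $\OO_n$ with the following properties.
\begin{enumerate}[\rm(i)]
\item If $\gamma$ is an arc in $\{h=0\}$ and $\ord_\gamma r\le N\nu(\gamma)$, then $2\ord_\gamma I\le\ord_\gamma r$ for all $I\in\mathcal I$.
\item If $\gamma$ is any arc and $m=\min(\ord_\gamma r,N\nu(\gamma))$, then $\ord_\gamma h\ge m$, and $2\ord_\gamma I\ge m$ for some $I\in\mathcal I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write the Taylor polynomial of $r$ of degree $N$ as
$$2\re h(z)+\sum_{\alpha,\beta\ne0}p_{\alpha\beta}z^\alpha\bar z^\beta,$$
with $h\in\m$. Let $\mathcal P$ be the space of holomorphic polynomials of degree at most $N$ vanishing at $0$. On its dual, consider the Hermitian form
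$$\langle\lambda,\lambda'\rangle=\sum p_{\alpha\beta}\,\lambda(z^\alpha)\overline{\lambda'(z^\beta)}.$$
Let $\lambda_a(\gamma)\in\mathcal P^*$ send $g$ to the coefficient of $t^a$ in $g\circ\gamma$. For $a\le N\nu(\gamma)$, the number $c_{a0}(\gamma)$ is the coefficient of $t^a$ in $h\circ\gamma$. Also,
\begin{equation}\label{e6}
c_{ab}(\gamma)=\langle\lambda_a(\gamma),\lambda_b(\gamma)\rangle\quad\text{for }a,b\ge1,\ a+b\le N\nu(\gamma).
\end{equation}

Let $C$ be an irreducible component of some $C_{\nu,m}$ with $m\le N\nu$, and let $1\le a,b<m/2$. The function $\langle\lambda_a(\gamma),\lambda_b(\gamma')\rangle$ on $C\times C$ is holomorphic in $\gamma$ and antiholomorphic in $\gamma'$. It vanishes on the diagonal by (\ref{e6}). Since $C$ is an irreducible complex variety, it vanishes identically. Hence the Hermitian form is zero on
$$\Lambda_C=\mathrm{span}\{\lambda_a(\gamma)\mid\gamma\in C,\ 1\le a<m/2\}.$$
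Let $I_C$ be the ideal generated by the elements of $\mathcal P$ annihilated by $\Lambda_C$, and let $\mathcal I$ consist of all the $I_C$.

In (i), Lemma \ref{contact}(i) gives $\ord_\gamma r=2j$ and $c_{jj}(\gamma)>0$. By (\ref{e6}), $\lambda_j(\gamma)$ lies in no $\Lambda_C$. So for each $C$ it is non-zero on some generator of $I_C$, and $\ord_\gamma I_C\le j$.

In (ii), the claim about $h$ follows from $c_{a0}(\gamma)=0$ for $a<m$. Put $\nu=\nu(\gamma)$. The $N\nu$-jet of $\gamma$ lies in a component $C$ of $C_{\nu,m}$, and then $\ord_\gamma I_C\ge m/2$.
\end{proof}

\section{Types of General Sections}

In this section we prove the following result.

\begin{theorem}\label{main}
Let $q\ge2$.
\begin{enumerate}[\rm(i)]
\item If $q\le n$ and $2\le\Delta_q(I)<\infty$, then $D_q(I)\le\Phi_{n-q+1}(\Delta_q(I))$.
\item If $q\le n-1$, $M$ is pseudoconvex near $0$ and $6\le\Delta_q(M)<\infty$, then $D_q(M)\le2\Phi_{n-q}(\Delta_q(M)/2)$.
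\item For all such $n,q$ and every integer $d\ge3$, equality occurs in {\rm(i)} with $\Delta_q(I)=d$, and in {\rm(ii)} with $\Delta_q(M)=2d$.
\end{enumerate}
\end{theorem}

The main step is the next proposition. It allows the special section to be singular, because the subspaces in the definition of $\Delta_q(M)$ may be tangent to $M$. A property holds for a {\it very general} subspace if it holds outside a countable union of proper algebraic subsets of the Grassmannian. Such subspaces are dense.

\begin{proposition}\label{core}
Let $1\le k\le n-1$, and let $W$ be a reduced hypersurface germ in a smooth germ $W_1\subseteq(\C^n,0)$ of dimension $k+1$. Assume that $T(I,W)\le d$, where $d=2$ or $d\ge3$. Then $T(I,X)\le\Phi_k(d)$ for every smooth germ $X$ of dimension $k$ whose tangent space is very general.
\end{proposition}

\begin{proof}
{\it Step 1. The case $d=2$.} Here $\Phi_k(2)=2$. In suitable coordinates $I=(z_1,\ldots,z_p)+I'$, where $I'$ is generated by functions of $z_{p+1},\ldots,z_n$ of order at least two. Put $H=\{z_1=\cdots=z_p=0\}$. Let $K\subseteq H$ be the cone of common zeros of the quadratic parts of these functions.

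If $\ord_\gamma I>2\nu(\gamma)$, then the tangent line of $\gamma$ lies in $K$. The converse holds for arcs in $H$. So $K$ meets the tangent cone of $W\cap H$ only at $0$. As $\dim(W\cap H)\ge k-p$, we get $\dim K\le n-k$. A general $k$-dimensional subspace meets $K$ only at $0$, and the assertion follows.

From now on $d\ge3$, so that
\begin{equation}\label{e7}
\Phi_k(d)\ge\max(d,\ d^k/2).
\end{equation}

{\it Step 2. The case $I\not\subseteq\m^2$.} Take $f_1\in I$ of order one. If $k=1$, then $T(I,X)=1$ for general $X$. Otherwise choose an irreducible germ $W'\subseteq W\cap\{f_1=0\}$ of dimension $k-1$. By (F2), there are $f_2,\ldots,f_k\in I$ with
$$e(f_2,\ldots,f_k;W')\le d^{k-1}\mult W'.$$
Then $f_1,\ldots,f_k$ define a complete intersection. Its multiplicity is at most $d^{k-1}$, by (F3) applied in $\{f_1=0\}$. By (F3) again, $I\OO_X$ has colength at most $d^{k-1}$ when $T_0X$ is general. An ideal of colength $l$ contains $\m^l$, so $T(I,X)\le d^{k-1}\le\Phi_k(d)$.

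{\it Step 3. Reduction to one exceptional divisor.} Let now $I\subseteq\m^2$. Put $c=n-k-1$. Choose coordinates $x_0,\ldots,x_k,y_1,\ldots,y_c$ with $W_1=\{y=0\}$. Let $u(x)$ be a reduced equation of $W$ in $W_1$, and let $m=\mult W$ be its order. Choose $f=(f_1,\ldots,f_k)$ as in (F2) for $W$. Then $f,u,y$ is a system of parameters of $\OO_n$, and
\begin{equation}\label{e8}
\dim_\C\OO_n/(f,u,y)\le md^k.
\end{equation}
We have $|f(z)|\ge c_0|z|^d$ on $W$ near $0$, and $|df(z)|=O(|z|)$. Hence there are $\varepsilon,c_1>0$ such that, for $z$ near $0$,
\begin{equation}\label{e9}
\dist(z,W)\le\varepsilon|z|^{d-1}\quad\Longrightarrow\quad|f(z)|\ge c_1|z|^d.
\end{equation}

Put $J=(f_1,\ldots,f_k)$. If $T_0X$ is general, then $J\OO_X$ is a parameter ideal, and clearly $T(I,X)\le T(J,X)$. By (F1), $T(J,X)$ is computed by an exceptional component $F$ of the normalized blow-up of $J\OO_X$. This blow-up maps to $\PP^{k-1}$ by $f$, and $F\to\PP^{k-1}$ is finite and surjective. The fiber over a general $\lambda\in\PP^{k-1}$ contains an arc through a general point of $F$ which does not lie in $F$. So $T(J,X)$ is attained on an arc in $X\cap f^{-1}(\C\lambda)$, and we may take $\lambda\in\PP^{k-1}(\mathbb Q)$.

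There are only countably many such $\lambda$. It is therefore enough to fix $\lambda$, and to bound $\ord_\gamma J/\nu(\gamma)$ for arcs in $X\cap f^{-1}(\C\lambda)$ when $T_0X$ is general. After a linear change of the $f_i$, we have
$$f^{-1}(\C\lambda)=Y:=\{f_1=\cdots=f_{k-1}=0\}.$$
We give $Y$ its reduced structure. It has pure dimension $c+2$.

Let $\overline Y$ be the normalized blow-up of $\m$ on $Y$. Each exceptional component $E$ has dimension $c+1$ and maps finitely to $\PP^{n-1}$. Let $E^\circ\subseteq E$ be a dense Zariski open set near which $\overline Y$ and $E$ are smooth and the inverse image of
$$\mathrm{Sing}\,Y\cup\{f_ky_1\cdots y_c=0\}$$
coincides with $E$. If $T_0X$ is general, then $\PP(T_0X)$ misses the images of all the sets $E\setminus E^\circ$. Every arc $\gamma$ in $X\cap Y$ then lifts, after a substitution $t\mapsto t^l$, to an arc through some $E^\circ$. Thus $\ord_\gamma J/\nu(\gamma)$ equals
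$$D:=\ord_Ef_k/\ord_E\m.$$
It remains to show that $D\le\Phi_k(d)$ for each $E$. We may assume that $D>d$.

{\it Step 4. The case $c=0$.} Let $S$ be the cycle defined by $f_1,\ldots,f_{k-1}$. The Weierstrass preparation theorem gives $\dist(z,W)=O(|u(z)|^{1/m})$. By (\ref{e9}), Lemma \ref{surface}(ii) applies to $f_k,u$ with $a=m$. Since $\mu(S,f_k,D)\ge1$, it follows from (\ref{e8}) that
$$(d-1)D-d\le(d-2)d^k.$$
This is the inequality $D\le\Phi_k(d)$.

{\it Step 5. The case $c\ge1$ and $\ord_Ey_1\ge2$.} The complete intersection defined by $u,y_2,\ldots,y_c$ has multiplicity $m$. By (F3) and (\ref{e8}), the one defined by $f,y_1$ has multiplicity at most $d^k$. Let $\Lambda$ be a general linear subspace of codimension $c$, and let $S$ be the cycle defined by $f_1,\ldots,f_{k-1}$ in $\Lambda$. Then $e(f_k,y_1;S)\le d^k$.

By Bertini's theorem, near some point of $E^\circ$ the inverse image of $\PP(\Lambda)$ in $\overline Y$ is a smooth surface meeting $E$ transversally. This surface germ maps finitely to the blow-up of the support of $S$, and injectively away from $E$. So it is a germ of the normalized blow-up of that support. Hence $S$ has an exceptional curve $E'$ with
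$$\mu_{E'}>0,\qquad\phi_{E'}=D,\qquad\ord_{E'}y_1\ge2.$$
Lemma \ref{surface}(i) gives $2D\le d^k$, and we conclude by (\ref{e7}).

{\it Step 6. The case $c\ge1$ and $\ord_Ey_1=1$.} Take an arc transversal to $E$ at a point $P\in E^\circ$. Its image $\gamma$ is a smooth curve in $Y$ on which $y_1$ is a coordinate. Subtracting functions of $y_1$ from the other coordinates, we may assume that $\gamma$ is the $y_1$-axis. This does not change the coordinates on $W_1$. Let $S$ be the cycle of the $2$-dimensional complete intersection
$$A=\OO_n/(f_1,\ldots,f_{k-1},u(x),y_2,\ldots,y_c).$$
On $S$ we have $\dist(z,W)\le|y_1|$. By (\ref{e9}), Lemma \ref{surface}(ii) applies to $f_k,y_1$ with $a=1$. Together with (\ref{e8}), it gives
$$\mu(S,f_k,D)\big((d-1)D-d\big)\le(d-2)md^k.$$
So it suffices to prove that $\mu(S,f_k,D)\ge m$.

Let $\overline S$ be the disjoint union of the normalized blow-ups of $\m$ on the components of $S$. As in Definition \ref{weights}, all sums over curves or points of $\overline S$ are weighted by the coefficients of $S$. Let $\Gamma_1,\ldots,\Gamma_l$ be the curve germs in $\overline S$ which map onto $\gamma$. Let $\Sigma$ be the finite set of points where they meet the exceptional locus.

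We first show that $\phi_{E'}\ge D$ for every exceptional curve $E'$ through a point $P'\in\Sigma$. Let $b$ be the point of the blow-up of $\C^n$ given by the tangent line of $\gamma$. The germ at $b$ of the strict transform of $Y$ is the union of the images of the germs of $\overline Y$ at the points over $b$. Since $\gamma\setminus\{0\}$ lies in the smooth locus of $Y$, only the image $B$ of $(\overline Y,P)$ contains the strict transform of $\gamma$. The germ $(\overline S,P')$ is irreducible, and its image contains this strict transform. So it maps into $B$. On $B$ we have $|f_k|=O(|z|^D)$, which proves the claim.

Next let $\ell$ be a general linear form in $x$, and let $\mathfrak p=(x)A$ be the prime ideal of $\gamma$. The ring $A_{\mathfrak p}/\ell A_{\mathfrak p}$ is the quotient of a regular local ring by a system of parameters containing $u$, which has order $m$. So its length is at least $m$. Computing this length on the normalization gives
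\begin{equation}\label{e10}
\sum_j\ord_{\Gamma_j}(\ell)\,\deg(\Gamma_j\to\gamma)\ge m.
\end{equation}

Near each $P'\in\Sigma$, the function $y_1$ generates $\m$. The function $\xi=\ell/y_1$ is holomorphic there, and vanishes identically on no exceptional curve. So $\xi,y_1$ is a system of parameters at $P'$. We compute
$$\sum_{P'\in\Sigma}e(\xi,y_1;\OO_{\overline S,P'})$$
in two ways. Restricting $y_1$ to $\mathrm{div}(\xi)$ shows that the sum is at least the left side of (\ref{e10}). Now restrict $\xi$ to $\mathrm{div}(y_1)=\sum b_{E'}E'$. Since $\xi$ is a local expression of the section $\ell$ of $\m\OO_{\overline S}$, the sum is at most $\sum\mu_{E'}$, taken over the $E'$ which meet $\Sigma$. By the claim, $\mu(S,f_k,D)\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Very general subspaces $L$ occur in every non-empty open set of the Grassmannian. So an upper bound for $T(I,L)$ or $T(M,L)$ which holds for very general $L$ is also an upper bound for $D_q$.

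(i) Put $k=n-q+1\le n-1$. Every $k$-dimensional subspace $W$ is a hypersurface in a $(k+1)$-dimensional one. If $\Delta_q(I)\ge3$, apply Proposition \ref{core} with any $d>\Delta_q(I)$, and let $d$ tend to $\Delta_q(I)$.

If $\Delta_q(I)<3$, choose $W$ with $T(I,W)<3$. Write $I\OO_W$ in the form used in Step 1. A line in the cone $K$ would give $T(I,W)\ge3$. Hence $K=\{0\}$ and $T(I,W)\le2$. Thus $\Delta_q(I)=2$, and Proposition \ref{core} applies with $d=2$.

(ii) Put $k=n-q$. Let $W^*$ be a subspace of dimension $k+1$ with $T(M,W^*)\le2d$, where $d=2$ or $d\ge3$. We show that $T(M,L)\le2\Phi_k(d)$ for very general $L$. Letting $2d$ decrease to $\Delta_q(M)$ then gives (ii).

Fix $N>2\Phi_k(d)$, take $h$ and $\mathcal I$ from Proposition \ref{ideals}, and put $H=\{h=0\}$. This is a smooth germ of dimension $n-1\ge k+1$. We claim that $W^*\cap H$ contains a hypersurface $W$ of a smooth $(k+1)$-dimensional germ $W_1\subseteq H$. This is clear if $W^*$ is transversal to $H$. Otherwise $W^*\subseteq T_0H$. A holomorphic retraction onto $H$ then maps $W^*$ isomorphically onto a smooth germ $W_1$. This germ contains $W^*\cap H$, which has dimension at least $k$, and the claim follows.

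Since $N>2d$, Proposition \ref{ideals}(i) gives $T(I,W)\le d$ for all $I\in\mathcal I$. Apply Proposition \ref{core} in $H$ to each of these countably many ideals. We find that a very general $L$ of dimension $k+1$ is transversal to $H$ and satisfies
\begin{equation}\label{e11}
T(I,L\cap H)\le\Phi_k(d)\quad\text{for all }I\in\mathcal I.
\end{equation}
Suppose that an arc $\gamma$ in such an $L$ has $\ord_\gamma r>2\Phi_k(d)\nu(\gamma)$. Then
$$m=\min(\ord_\gamma r,N\nu(\gamma))>2\Phi_k(d)\nu(\gamma).$$
By Proposition \ref{ideals}(ii), $\ord_\gamma h\ge m$, and $\ord_\gamma I\ge m/2$ for some $I\in\mathcal I$. As $h$ is a coordinate on $L$, there is an arc $\gamma'$ in $L\cap H$ congruent to $\gamma$ modulo $t^m$. It satisfies $\nu(\gamma')=\nu(\gamma)$ and $\ord_{\gamma'}I\ge m/2$. This contradicts (\ref{e11}).

(iii) We iterate an example of the kind used in \cite{Fa}, in the manner of the Masser--Philippon examples for the effective Nullstellensatz (see \cite{Ko}). On $\C^{k+q-1}$, with coordinates $x_1,\ldots,x_k,y_1,\ldots,y_{q-1}$, let $I$ be generated by
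$$f_i=x_i^d-y_1x_{i+1}\quad(1\le i<k),\qquad f_k=x_k^d.$$
On $\{y=0\}$ this ideal is $(x_1^d,\ldots,x_k^d)$, so $\Delta_q(I)\le d$. On the $q$-dimensional subspace $\Pi=\{x_2=\cdots=x_k=0\}$ it is $(x_1^d)$. Every $k$-dimensional subspace contains a line of $\Pi$. Hence $\Delta_q(I)=d$.

Let $V$ be the closure of $\{y_1\ne0,\ f_1=\cdots=f_{k-1}=0\}$. It has dimension $q$. Define integers by
$$\alpha_1=1,\quad\alpha_{i+1}=d\alpha_i-1,\qquad\beta_1=0,\quad\beta_{i+1}=d\beta_i+1.$$
Then $\alpha_i\ge2$ for $i\ge2$, and $d\alpha_k=\Phi_k(d)$. A general $k$-dimensional subspace $L$ is a graph over the $x$-space, on which $y_1=\sum a_ix_i$ with $a_1\ne0$. By the implicit function theorem, the equation
$$\omega=a_1+\sum_{i\ge2}a_it^{\alpha_i-1}\omega^{-\beta_i}$$
has a holomorphic solution $\omega(t)$ with $\omega(0)=a_1$. The arc $\gamma$ in $L$ given by $x_i=t^{\alpha_i}\omega(t)^{-\beta_i}$ has $y_1=t\omega(t)$, and so lies in $V$. It satisfies $\nu(\gamma)=1$ and $\ord_\gamma I=d\alpha_k$. Therefore $D_q(I)\ge\Phi_k(d)$, and equality holds in (i).

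Finally, consider the pseudoconvex hypersurface
$$M=\Big\{2\re w+\sum_{i=1}^k|f_i(x,y)|^2=0\Big\}\subset\C^{k+q}.$$
Along an arc, $2\re w$ contributes only pure powers of $t$ and $\bar t$, and the sum contributes only mixed terms. So $\ord_\gamma r=\min(\ord_\gamma w,2\ord_\gamma I)$. Using $\{y=0\}$, $\Pi\times\{0\}$ and $V\times\{0\}$ as above, we obtain $\Delta_q(M)=2d$ and $D_q(M)\ge2\Phi_k(d)$. Thus equality holds in (ii).
\end{proof}

\begin{remark}\label{small}
If $\Delta_q(I)<2$, then the linear parts of $I$ span a space of dimension at least $n-q+1$, and both types equal $1$. For pseudoconvex $M$, the proof of (ii) shows that $D_q(M)\le4$ if some section has type at most $4$. It also shows that $D_q(M)\le3^{n-q}+3$ whenever $\Delta_q(M)\le6$. We do not claim that the bounds are attained for non-integral $d$. Pseudoconvexity is used in Lemma \ref{contact}, and we make no claim for other real hypersurfaces.
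\end{remark}

\begin{remark}
The proofs of the upper bounds do not use that the special section is linear. So Theorem \ref{main} remains true if the infimum defining $\Delta_q$ is taken over all smooth germs of dimension $n-q+1$. The examples keep the same type, since every such germ contains an arc of $\Pi$, respectively $\Pi\times\{0\}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BN1} V. Brinzanescu and A. C. Nicoara, {\it On the relationship between D'Angelo $q$-type and Catlin $q$-type}, J. Geom. Anal. 25 (2015), 1701--1719.

\bibitem{BN2} V. Brinzanescu and A. C. Nicoara, {\it Relating Catlin and D'Angelo $q$-types}, Complex Anal. Synerg. 6 (2020).

\bibitem{Ca} D. Catlin, {\it Subelliptic estimates for the $\bar\partial$-Neumann problem on pseudoconvex domains}, Ann. of Math. 126 (1987), 131--191.

\bibitem{Ch} E. M. Chirka, {\it Complex Analytic Sets}, Kluwer, 1989.

\bibitem{DA1} J. P. D'Angelo, {\it Real hypersurfaces, orders of contact, and applications}, Ann. of Math. 115 (1982), 615--637.

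\bibitem{DA2} J. P. D'Angelo, {\it Several Complex Variables and the Geometry of Real Hypersurfaces}, CRC Press, 1993.

\bibitem{Fa} M. Fassina, {\it A remark on two notions of order of contact}, J. Geom. Anal. 29 (2019), 707--716.

\bibitem{Fu} W. Fulton, {\it Intersection Theory}, second edition, Springer, 1998.

\bibitem{Ko} J. Koll\'ar, {\it Sharp effective Nullstellensatz}, J. Amer. Math. Soc. 1 (1988), 963--975.

\bibitem{LT} M. Lejeune-Jalabert and B. Teissier, {\it Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. 17 (2008), 781--859.

\bibitem{NR} D. G. Northcott and D. Rees, {\it Reductions of ideals in local rings}, Proc. Cambridge Philos. Soc. 50 (1954), 145--158.

\bibitem{Re} D. Rees, {\it Generalizations of reductions and mixed multiplicities}, J. London Math. Soc. 29 (1984), 397--414.

\bibitem{Si} Y.-T. Siu, {\it Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. 27 (1974), 53--156.

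\bibitem{Te} B. Teissier, {\it Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque 7--8 (1973), 285--362.

\end{thebibliography}

\end{document}
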